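\documentclass[conference]{IEEEtran}

\usepackage{amssymb,amsfonts,amsmath,bm,mathtools,amsthm}
\usepackage[noadjust]{cite}
\usepackage{microtype}

\newtheorem{lemma}{\textbf{Lemma}}[section]
\newtheorem{proposition}{\textbf{Proposition}}[section]
\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{hypothesis}{\textbf{Hypothesis}}

\newcommand{\bD}{\bm{D}}
\newcommand{\bN}{\bm{N}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bx}{\bm{x}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Id}{\mathrm{I}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KL}{\mathsf{KL}}
\DeclareMathOperator{\cov}{\mathsf{Cov}}
\DeclareMathOperator{\var}{\mathsf{Var}}
\DeclareMathOperator{\gvec}{\mathsf{vec}}
\DeclareMathOperator{\MMSE}{\mathsf{MMSE}}

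\begin{document}

\title{A tangent-plane proof of the replica symmetric\\ formula for the multiview spiked matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbier and Reeves determined the limiting mutual information and minimum mean-square error matrix of the multiview low-rank spiked matrix model. We give a short, self-contained proof of their theorem. The mutual information is jointly concave in the signal-to-noise ratios, and each of the two bounds follows from one of its tangent planes. The overlap then has to concentrate at only one parameter value, which we are free to choose. We deduce this concentration from the non-negativity of relative entropy. No adaptive path, cavity computation or Hamilton--Jacobi theory is needed. The proof also gives the convergence rate $O(n^{-1/4})$.
\end{abstract}

\section{Introduction}

Spiked matrix models are among the few high-dimensional inference problems whose information-theoretic limits are known exactly. The limits take the form of ``replica symmetric'' variational formulas, predicted by statistical physics \cite{LKZ}. These have been proved through message passing and spatial coupling \cite{DAM,BDM}, the cavity method \cite{LM} and adaptive interpolation \cite{BM}. For rank one, El Alaoui and Krzakala \cite{EK} found a short proof by interpolating at fixed overlap.

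The multiview model, which arises in community detection \cite{MR}, is harder because its overlap is a matrix that need not be symmetric. Three approaches cover it. Barbier and Reeves \cite{BR} interpolate along the solution of a matrix differential equation and average over two perturbations. They import an overlap concentration theorem from \cite{B} and a comparison inequality for differential equations from \cite{R}. Reeves \cite{R} treats arbitrary couplings, using order-preserving interpolation paths and a variance inequality derived by It\^o calculus. Finally, the approach of \cite{M,CX,CMX} identifies the limit as the solution of a Hamilton--Jacobi equation on the positive semidefinite cone, and then invokes a uniqueness theorem and a variational representation.

This note proves the theorem of \cite{BR} from two observations:
\begin{itemize}
\item Both bounds on the mutual information are instances of one tangent-plane inequality. The plane is taken at the decoupled model for the upper bound and at the spiked model for the lower bound. No intermediate model has to be controlled.
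\item Tilting the posterior by a linear function of the overlap amounts to decoding a slightly different channel with the wrong likelihood. Hence a difference of free energies bounds the log moment generating function of the overlap (lemma~\ref{lem:mgf}). This handles the symmetric and antisymmetric parts of the overlap, and its posterior and quenched fluctuations, in one step.
\end{itemize}

Several ingredients come from earlier work. Concavity in the signal-to-noise matrix is classical \cite{PP,La,RPD}. It is noted for this model in \cite{R} and is central to the work of Chen, Mourrat and Xia \cite{CMX}, which is the closest to ours. Our upper bound is the matrix version of the Gibbs--Bogoliubov inequality of Okuyama and Ohzeki \cite{OO}. Our lower bound is a finite-$n$ form of Hopf's idea \cite{H} of describing a convex solution of a first-order equation as an envelope of affine ones. Seeking concentration where a paraboloid touches the free energy is a device from viscosity solution arguments \cite{DM}. Chen and Issa \cite{CI} derive overlap concentration from differentiability of the free energy, by way of the estimates of \cite{B}. To our knowledge, what is new here is the direct derivation of the lower bound and the use of lemma~\ref{lem:mgf} in place of those estimates.

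\section{Multiview symmetric spiked matrix model}

\subsection{Problem formulation}

Write $\cS_d^+$ and $\cS_d^{++}$ for the positive semidefinite and positive definite $d\times d$ matrices. For arrays of equal shape, $A\cdot A'$ is the entrywise inner product and $\|A\|=(A\cdot A)^{1/2}$.

Let $p_X$ be a law on $\reals^d$ supported in $\{\|x\|^2\le K\}$. The signal $\bX=(X_1,\dots,X_n)^\intercal\in\reals^{n\times d}$ has law $P_X\equiv p_X^{\otimes n}$. Given $S\in\cS_d^+$ and $B_1,\dots,B_L\in\reals^{d\times d}$, one observes
\begin{subequations}\label{eq:model}
\begin{align}
\tilde\bY&=\bX S^{1/2}+\tilde\bW,\\
\bY_\ell&=n^{-1/2}\bX B_\ell\bX^\intercal+\bW_\ell,\quad 1\le \ell\le L.
\end{align}
\end{subequations}
All noise entries are standard Gaussian, independent of each other and of $\bX$. The letter $C$ denotes constants that depend only on $d$, $K$, $(B_\ell)$ and $S$.

\subsection{Mutual information and MMSE matrix}

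With $\bY\equiv(\bY_\ell)$, the two quantities of interest are the mutual information per row and the minimum mean-square error (MMSE) matrix:
\begin{align*}
f_n(S)&\equiv\tfrac1n I\big(\bX;(\tilde\bY,\bY)\big),\\
\MMSE(\bX\mid\tilde\bY,\bY)&\equiv\textstyle\frac1n\sum_{i=1}^n\E[\cov(X_i\mid\tilde\bY,\bY)].
\end{align*}

\subsection{Statement of main results}

For independent $X\sim p_X$ and $W\sim\mathcal N(0,\Id_d)$, put $\bar\rho\equiv\E[XX^\intercal]$ and $I_S(r)\equiv I(X;(S+r)^{1/2}X+W)$. The couplings enter through the quadratic form
\begin{equation*}
\xi(Q)\equiv\textstyle\sum_{\ell}\Tr[B_\ell^\intercal QB_\ell Q^\intercal],\qquad Q\in\reals^{d\times d}.
\end{equation*}
The potential and the variational formula of \cite{BR} are
\begin{align*}
\cI(r,q)&\equiv I_S(r)+\tfrac12\big\{r\cdot(q-\bar\rho)+\xi(\bar\rho)-\xi(q)\big\},\\
f(S)&\equiv\adjustlimits\inf_{r\in\cS_d^+}\sup_{q\in\cS_d^+}\cI(r,q).
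\end{align*}

\begin{hypothesis}[Positive coupling]\label{hyp}
\begin{equation*}
\textstyle\sum_{\ell}\{(B_\ell\otimes B_\ell)+(B_\ell\otimes B_\ell)^\intercal\}\succcurlyeq0.
\end{equation*}
\end{hypothesis}

\begin{theorem}[Replica symmetric formulas]\label{thm}
Assume hypothesis~\ref{hyp}. For every $S\in\cS_d^+$ and $n\ge1$,
\begin{equation}\label{eq:rate}
-Cn^{-1/4}\le f_n(S)-f(S)\le Cn^{-1}.
\end{equation}
The function $f$ is concave, so it is differentiable almost everywhere on $\cS_d^{++}$. If it is differentiable at $S\in\cS_d^{++}$, then
\begin{equation}\label{eq:mmse}
\lim_{n\to\infty}\MMSE(\bX\mid\tilde\bY,\bY)=2\nabla f(S).
\end{equation}
\end{theorem}

This is the main theorem of \cite{BR}, with a rate added.\footnote{The constant in \eqref{eq:mmse} appears as $\frac12$ in the arXiv version of \cite{BR}. That is a misprint: when all $B_\ell$ vanish, $f(S)=I_S(0)$, whose gradient is half the MMSE matrix.} For comparison, the error bound in \cite{R} is of order $n^{-1/5}$, with an explicit dependence on $d$ that we do not track.

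The hypothesis is used only in the next lemma, an observation also made in \cite{BR}. For $q\in\cS_d^+$ let
\begin{equation*}
r^*(q)\equiv\nabla\xi(q)=\textstyle\sum_\ell\{B_\ell qB_\ell^\intercal+B_\ell^\intercal qB_\ell\}\in\cS_d^+.
\end{equation*}

\begin{lemma}[Role of the hypothesis]\label{lem:hyp}
Under hypothesis~\ref{hyp}, $\cI(r^*(q),q)\ge f(S)$ for every $q\in\cS_d^+$.
\end{lemma}
\begin{proof}
We have $\xi(Q)=\sum_\ell\gvec(Q)^\intercal(B_\ell\otimes B_\ell)\gvec(Q)\ge0$. Expanding $\xi$ around $q$ gives, for all $q'\in\cS_d^+$,
\begin{equation*}
\cI(r^*(q),q')=\cI(r^*(q),q)-\tfrac12\xi(q'-q).
\end{equation*}
Thus $\cI(r^*(q),q)=\sup_{q'}\cI(r^*(q),q')\ge f(S)$.
\end{proof}

\section{Two tangent planes}

This section proves \eqref{eq:rate}.

\subsection{Two-parameter model}

We start from the I-MMSE relation and the concavity of the mutual information in a Gaussian channel \cite{GSV,PP,La,RPD}. A proof is included for completeness.

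\begin{lemma}[Gaussian channels]\label{lem:gauss}
Let $U\in\reals^m$ be a bounded random vector and $N$ an independent standard Gaussian vector. For $\Gamma\in\cS_m^+$ set $J(\Gamma)\equiv I(U;\Gamma^{1/2}U+N)$ and $M(\Gamma)\equiv\E\cov(U\mid\Gamma^{1/2}U+N)$. Then for all $\Gamma,\Gamma'\in\cS_m^+$,
\begin{equation*}
J(\Gamma')\le J(\Gamma)+\tfrac12(\Gamma'-\Gamma)\cdot M(\Gamma).
\end{equation*}
\end{lemma}
\begin{proof}
$J$ and $M$ are continuous by dominated convergence, so we may take $\Gamma,\Gamma'\succ0$. Let $T\equiv\Gamma'-\Gamma$ and $\Gamma_s\equiv\Gamma+sT$ for $s\in[0,1]$, and let $\gamma_s$ be the density of $\mathcal N(0,\Gamma_s)$. The sufficient statistic $y=\Gamma_sU+\Gamma_s^{1/2}N$ has density $z\gamma_s$, where
\begin{equation*}
z(s,y)\equiv\textstyle\int e^{y\cdot u-u^\intercal\Gamma_su/2}\,dP_U(u).
\end{equation*}
The posterior mean and covariance are $\mu=\nabla_y\ln z$ and $\Sigma=\nabla_y\mu$. Moreover $J(\Gamma_s)=\frac12\E[U^\intercal\Gamma_sU]-h(s)$, with $h(s)\equiv\int(z\ln z)\gamma_s$.

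Put $\cL\equiv\partial_s+\frac12T\cdot\nabla_y^2$. Then $\cL z=0$ and $\cL(z\mu)=\nabla_y\cL z=0$, so the chain and product rules give
\begin{equation*}
\cL(z\ln z)=\tfrac12z\,\mu^\intercal T\mu,\qquad \cL(z\mu\mu^\intercal)=z\,\Sigma T\Sigma.
\end{equation*}
Since $\partial_s\gamma_s=\frac12T\cdot\nabla_y^2\gamma_s$, integration by parts yields $\frac{d}{ds}\int g\gamma_s=\int(\cL g)\gamma_s$ whenever $g$ and its derivatives grow at most exponentially in $y$. This applies to $z\ln z$ and $z\mu\mu^\intercal$ because $U$ is bounded. Hence $h'=\frac12\E[\mu^\intercal T\mu]$ and
\begin{equation*}
h''=\tfrac12\E\Tr[T\Sigma T\Sigma]=\tfrac12\E\|\Sigma^{1/2}T\Sigma^{1/2}\|^2\ge0.
\end{equation*}
So $s\mapsto J(\Gamma_s)$ is concave, with slope $\frac12T\cdot M(\Gamma)$ at $0$.
\end{proof}

For $t\in[0,1]$ and $R\in\cS_d^+$, let \emph{model $(t,R)$} be \eqref{eq:model} with $R$ in place of $S$ and $\sqrt t\,B_\ell$ in place of $B_\ell$. Its mutual information per row, $\cI_n(t,R)$, satisfies
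\begin{equation*}
\cI_n(1,R)=f_n(R),\qquad \cI_n(0,S+r)=I_S(r).
\end{equation*}
Let $\tilde\bX$ be a sample from the posterior of this model. The bracket $\langle-\rangle$ averages over $\tilde\bX$ with signal and noise fixed. The \emph{overlap} $Q\equiv\frac1n\bX^\intercal\tilde\bX$ and $\rho\equiv\frac1n\bX^\intercal\bX$ have norm at most $K$. Define
\begin{align*}
q(t,R)&\equiv\E\langle Q\rangle=\tfrac1n\E[\langle\tilde\bX\rangle^\intercal\langle\tilde\bX\rangle]\in\cS_d^+,\\
v(t,R)&\equiv\E\big\langle\|Q-q(t,R)\|^2\big\rangle.
\end{align*}
The MMSE matrix of the model is $\bar\rho-q(t,R)$. It is positive semidefinite with trace at most $K$, so its norm is at most $K$.

\begin{proposition}[Tangent inequality]\label{prop:tan}
Let $t,t'\in[0,1]$ and $R,R'\in\cS_d^+$. With $q=q(t,R)$ and $v=v(t,R)$,
\begin{multline}\label{eq:tan}
\cI_n(t',R')\le\cI_n(t,R)+\tfrac12(R'-R)\cdot(\bar\rho-q)\\
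+\tfrac12(t'-t)\{\xi(\bar\rho)-\xi(q)\}+C|t'-t|\big(v+\tfrac1n\big).
\end{multline}
\end{proposition}
\begin{proof}
Apply lemma~\ref{lem:gauss} to $U=(X_1,\dots,X_n,\psi(\bX))$ and $\Gamma=\mathrm{diag}(R,\dots,R,t\Id)$, where $\psi(\bx)$ lists the entries of the matrices $n^{-1/2}\bx B_\ell\bx^\intercal$. The first $n$ blocks contribute $\frac n2(R'-R)\cdot(\bar\rho-q)$. Because
\begin{equation}\label{eq:kernel}
\psi(\bx)\cdot\psi(\bx')=n\,\xi(\bx^\intercal\bx'/n),
\end{equation}
the last block contributes $\frac12(t'-t)$ times
\begin{equation*}
\E\|\psi(\bX)\|^2-\E\langle\psi(\bX)\cdot\psi(\tilde\bX)\rangle=n\{\E\xi(\rho)-\E\langle\xi(Q)\rangle\}.
\end{equation*}
As $\xi$ is quadratic, $|\E\langle\xi(Q)\rangle-\xi(q)|=|\E\langle\xi(Q-q)\rangle|\le Cv$. Likewise $|\E\xi(\rho)-\xi(\bar\rho)|\le C\,\E\|\rho-\bar\rho\|^2\le C/n$.
\end{proof}

The case $t=t'=1$ shows that $f_n$ is $\frac K2$-Lipschitz.

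\subsection{Overlap concentration}

In this subsection $t=1$. Write the data of model $(1,R)$ as $\bD=\phi(\bX)+\bN$, where $\phi(\bx)\equiv(\bx R^{1/2},\psi(\bx))$ and $\bN$ collects the noise. The density of $\bD$ with respect to the law of $\bN$ is
\begin{equation*}
Z_R(y)\equiv\textstyle\int e^{y\cdot\phi(\bx)-\|\phi(\bx)\|^2/2}\,dP_X(\bx).
\end{equation*}
Writing $\KL$ for the relative entropy between laws, define the \emph{free energy}
\begin{equation*}
F_n(R)\equiv\tfrac1n\E\ln Z_R(\bD)=\tfrac1n\KL(\bD\,\|\,\bN).
\end{equation*}
It equals $\frac12\{R\cdot\bar\rho+\E\xi(\rho)\}-f_n(R)$, so it is $K$-Lipschitz.

\begin{lemma}[Generating function of the overlap]\label{lem:mgf}
Let $R\in\cS_d^{++}$ and let $A\in\reals^{d\times d}$ be arbitrary. In model $(1,R)$ put
\begin{equation*}
\Lambda\equiv\ln\langle e^{nA\cdot Q}\rangle,\qquad R_A\equiv R+A+A^\intercal+AR^{-1}A^\intercal.
\end{equation*}
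Then $R_A\in\cS_d^+$ and\footnote{For $d=1$, $B_\ell=0$ and $A=-2R$, inequality \eqref{eq:mean} is a lemma of \cite{EK}, proved there by a different argument.}
\begin{align}
\E\Lambda&\le n\{F_n(R_A)-F_n(R)\},\label{eq:mean}\\
\var\Lambda&\le Cn(1+\|R\|+\|A\|)^2.\label{eq:var}
\end{align}
\end{lemma}
\begin{proof}
Let $G\equiv(R+A)R^{-1/2}$, so that $GG^\intercal=R_A$. Consider the modified data $\bD_A\equiv(\bX G,\psi(\bX))+\bN$. With $Q_{\bx}\equiv\frac1n\bX^\intercal\bx$,
\begin{equation*}
(\bD_A-\bD)\cdot\phi(\bx)=(\bX AR^{-1/2})\cdot(\bx R^{1/2})=nA\cdot Q_{\bx}.
\end{equation*}
Bayes' rule therefore gives
\begin{equation}\label{eq:diff}
\Lambda=\ln Z_R(\bD_A)-\ln Z_R(\bD).
\end{equation}

By polar decomposition, $G=R_A^{1/2}O$ with $O$ orthogonal. Multiplying the first block on the right by $O^\intercal$ preserves the law of $\bN$ and turns $\bD_A$ into data from model $(1,R_A)$. Hence $\KL(\bD_A\,\|\,\bN)=nF_n(R_A)$, and
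\begin{align*}
\E\ln Z_R(\bD_A)&=\KL(\bD_A\,\|\,\bN)-\KL(\bD_A\,\|\,\bD)\\
&\le nF_n(R_A).
\end{align*}
Together with \eqref{eq:diff}, this proves \eqref{eq:mean}.

For \eqref{eq:var} we use two textbook bounds \cite[Ch.~3]{BLM}. A $c$-Lipschitz function of a standard Gaussian vector has variance at most $c^2$ (Gaussian Poincar\'e). A function of $n$ independent variables that moves by at most $c$ when one of them is changed has variance at most $nc^2$ (Efron--Stein).

Let $g\equiv\ln Z_R(\bD_A)$ and $b\equiv1+\|R\|+\|A\|$. By \eqref{eq:kernel}, the exponent in $Z_R(\bD_A)$ is
\begin{equation*}
n(R+A)\cdot Q_{\bx}+n\,\xi(Q_{\bx})+\bN\cdot\phi(\bx)-\tfrac12\|\phi(\bx)\|^2.
\end{equation*}
Since $\|\phi(\bx)\|^2\le Cbn$, the function $g$ is $\sqrt{Cbn}$-Lipschitz in $\bN$, so $\var(g\mid\bX)\le Cbn$. Changing one row of $\bX$ moves $Q_{\bx}$ by at most $2K/n$, and thus moves $g$ by at most $Cb$. So $\var\E[g\mid\bX]\le Cb^2n$, and altogether $\var g\le Cb^2n$. The second term of \eqref{eq:diff} is the case $A=0$.
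\end{proof}

To use \eqref{eq:mean} we need a point near $S$ at which $F_n$ has a quadratic upper bound. Every Lipschitz function has such points.

\begin{proposition}[Concentration at one nearby point]\label{prop:conc}
For every $n$ there is $R\in\cS_d^{++}$ such that
\begin{equation*}
\|R-S\|\le Cn^{-1/4}\quad\text{and}\quad v(1,R)\le Cn^{-1/4}.
\end{equation*}
\end{proposition}
\begin{proof}
Set $\delta\equiv n^{-1/4}$ and $R_\circ\equiv S+(K+1)\delta\,\Id_d$. As $F_n$ is $K$-Lipschitz, the function $R'\mapsto F_n(R')-\|R'-R_\circ\|^2/\delta$ has a maximizer $R$ on $\cS_d^+$. Comparing with $R'=R_\circ$ gives $\|R-R_\circ\|\le K\delta$. Hence $R\succcurlyeq\delta\,\Id_d$ and $\|R-S\|\le C\delta$. The symmetric matrix $p\equiv4(R-R_\circ)/\delta$ has norm at most $4K$, and maximality means that for all $R'\in\cS_d^+$,
\begin{equation}\label{eq:touch}
F_n(R')-F_n(R)\le\tfrac12\,p\cdot(R'-R)+\|R'-R\|^2/\delta.
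\end{equation}

Take any $A$ of norm $a\equiv n^{-3/8}$. Then $\|AR^{-1}A^\intercal\|\le a^2/\delta=n^{-1/2}$ and $\|R_A-R\|\le3a$. Lemma~\ref{lem:mgf} and \eqref{eq:touch} give
\begin{equation*}
\E\Lambda\le nA\cdot p+C\sqrt n,\qquad\var\Lambda\le Cn.
\end{equation*}
With $V\equiv nA\cdot Q-\Lambda$ we therefore have
\begin{equation*}
nA\cdot(Q-p)\le V+(\Lambda-\E\Lambda)+C\sqrt n.
\end{equation*}
The positive part of $V$ satisfies $\langle V_+^2\rangle\le\langle e^V\rangle=1$. Consequently
\begin{equation*}
\E\big\langle\big(A\cdot(Q-p)\big)_+^2\big\rangle\le C/n.
\end{equation*}
Sum this over the $2d^2$ matrices $A$ with a single nonzero entry, equal to $\pm a$. We obtain
\begin{equation*}
v(1,R)\le\E\langle\|Q-p\|^2\rangle\le C/(na^2)=Cn^{-1/4}.\qedhere
\end{equation*}
\end{proof}

\subsection{Upper bound on mutual information}

Fix $r\in\cS_d^+$ and put $q_r\equiv q(0,S+r)$. In model $(0,S+r)$ the pairs of rows $(X_i,\tilde X_i)$ are i.i.d. Hence $q_r$ does not depend on $n$, and $v(0,S+r)\le K^2/n$. Inequality \eqref{eq:tan} with $(t,R)=(0,S+r)$ and $(t',R')=(1,S)$ reads
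\begin{equation}\label{eq:upper}
f_n(S)\le\cI(r,q_r)+C/n\qquad\text{for all }r\in\cS_d^+.
\end{equation}
Bounding $\cI(r,q_r)$ by $\sup_q\cI(r,q)$ and taking the infimum over $r$ gives $f_n(S)\le f(S)+C/n$.

\subsection{Lower bound on mutual information}

Now exchange the roles of the two models. Take $R$ from proposition~\ref{prop:conc} and put $\hat q\equiv q(1,R)$. Inequality \eqref{eq:tan} at $(1,R)$, with $(t',R')=(0,S+r)$, reads
\begin{multline*}
I_S(r)\le f_n(R)+\tfrac12(r+S-R)\cdot(\bar\rho-\hat q)\\
-\tfrac12\{\xi(\bar\rho)-\xi(\hat q)\}+Cn^{-1/4}.
\end{multline*}
Replacing $R$ by $S$ in the first two terms, with $\hat q$ unchanged, costs at most $K\|R-S\|\le Cn^{-1/4}$. After rearranging,
\begin{equation}\label{eq:lower}
f_n(S)\ge\cI(r,\hat q)-Cn^{-1/4}\qquad\text{for all }r\in\cS_d^+.
\end{equation}
Choose $r=r^*(\hat q)$. By lemma~\ref{lem:hyp}, $f_n(S)\ge f(S)-Cn^{-1/4}$, and \eqref{eq:rate} is proved.\hfill$\blacksquare$

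\section{Asymptotic MMSE matrix}

It remains to prove the last two assertions of theorem~\ref{thm}. Let $M_n(S)$ be the MMSE matrix of model \eqref{eq:model}. By \eqref{eq:tan} with $t=t'=1$, for all $S,S'\in\cS_d^+$,
\begin{equation*}
f_n(S')\le f_n(S)+\tfrac12(S'-S)\cdot M_n(S).
\end{equation*}
Thus $f_n$ is a minimum of affine functions, so it is concave. Its pointwise limit $f$ is then concave, and therefore differentiable almost everywhere on $\cS_d^{++}$.

The sequence $M_n(S)$ is bounded, and each of its limit points $M$ satisfies $f(S')\le f(S)+\frac12(S'-S)\cdot M$ for all $S'\in\cS_d^+$. If $f$ is differentiable at the interior point $S$, this forces $M=2\nabla f(S)$, which proves \eqref{eq:mmse}.\hfill$\blacksquare$

\section{Conclusion and perspectives}

The theorem of Barbier and Reeves follows from the concavity of the Gaussian mutual information, the non-negativity of relative entropy and two standard variance bounds.

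Neither \eqref{eq:upper} nor \eqref{eq:lower} used hypothesis~\ref{hyp}. A few more lines therefore recover, for this model, the formula of \cite{R,CMX} for arbitrary couplings.

\begin{proposition}[Arbitrary couplings]
For any $(B_\ell)$, the bounds \eqref{eq:rate} hold with $\inf_{q\in\cS_d^+}\sup_{r\in\cS_d^+}\cI(r,q)$ in place of $f(S)$.
\end{proposition}
\begin{proof}
The lower bound follows from \eqref{eq:lower}. For the upper bound, fix $\varepsilon\in(0,1)$ and $q\in\cS_d^+$ with $\sup_r\cI(r,q)<\infty$. Then $\cI(r,q)-\frac\varepsilon2\Tr r$ attains its maximum at some $r\in\cS_d^+$. By lemma~\ref{lem:gauss} and the continuity of $r\mapsto q_r$, the gradient of $I_S$ is $\frac12(\bar\rho-q_r)$, up to and including the boundary. So
\begin{equation*}
(r'-r)\cdot(q-q_r-\varepsilon\Id_d)\le0\qquad\text{for all }r'\in\cS_d^+.
\end{equation*}
The choice $r'=0$ gives $r\cdot q_r\le r\cdot q$. The choices $r'=r+uu^\intercal$ give $q\preccurlyeq q_r+\varepsilon\Id_d$. Since $\nabla\xi=r^*\succcurlyeq0$ on $\cS_d^+$, we get $\xi(q)\le\xi(q_r+\varepsilon\Id_d)\le\xi(q_r)+C\varepsilon$. Therefore
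\begin{equation*}
\cI(r,q_r)\le\cI(r,q)+C\varepsilon\le\textstyle\sup_{r'}\cI(r',q)+C\varepsilon.
\end{equation*}
Insert this in \eqref{eq:upper}, let $\varepsilon\to0$, and take the infimum over $q$.
\end{proof}

We do not expect the exponent $1/4$ to be sharp, and better rates are known in rank one \cite{EK}. Every other error term in the proof is $O(1/n)$, so a stronger form of proposition~\ref{prop:conc} would improve \eqref{eq:rate} directly.

\end{document}
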